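\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ol}[1]{\overline{#1}}

\title[Abelian arrangements as families of real arrangements]{Non-compact abelian arrangements as families of real arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Bazzocchi--Pagaria--Pismataro presentation of the integral cohomology ring of a non-compact abelian arrangement.
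Forgetting one real coordinate of the group turns the complement into a family of complements of real hyperplane arrangements.
The generators become products of Heaviside functions on the fibres with Thom classes on the base, and both the relations and a basis are read off from the fibres.
The argument needs no coverings and no reduction to central or unimodular arrangements.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of the complement of a complex hyperplane arrangement has been known since the work of Arnold \cite{Arn69}, Brieskorn \cite{Bri72}, and Orlik and Solomon \cite{OS80}.
For a real arrangement the cohomology is the ring of locally constant functions, and Varchenko and Gel'fand \cite{VG87} presented it in terms of Heaviside functions.
The two presentations look alike, and analogous ones hold for arrangements of higher codimension \cite{dLS01,Mos17}.
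Coron and Lyskov \cite{CL26} recently gave a combinatorial treatment of these cases that covers all oriented matroids.

For toric arrangements there is a new difficulty, since intersections can be disconnected.
De Concini and Procesi \cite{DCP05} treated the unimodular case, where this does not happen, and the general case was reduced to it in \cite{CDD20} by means of finite coverings.
Hyperplane and toric arrangements are both examples of abelian arrangements \cite{Bib16}.
For central arrangements in non-compact groups, the additive structure of the cohomology is due to Liu, Tran and Yoshinaga \cite{LTY21}.

Bazzocchi, Pagaria and Pismataro \cite[Theorem 5.9]{BPP} found a presentation of the integral cohomology ring for every arrangement in a power of $G=\RR^b\times(S^1)^a$, with $b\geq 1$.
Their proof has three stages.
For central unimodular arrangements, they push the Varchenko--Gel'fand relations forward from the real locus.
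They pass to general arrangements through separating coverings, which also serve to define the generators.
Finally, they show that the relations are complete using a deletion--restriction sequence, whose exactness is derived from \cite[Theorem 7.7]{LTY21}.
The later work of Bibby and Ramsey \cite{BR26} takes this presentation as an input, and we know of no other proof in the same generality.

We give a direct proof of this result (Theorem \ref{thm:main}).
Write $G=\RR\times\ol G$ and project the complement to $\ol G^{\,r}$.
Every fibre is the complement of a real hyperplane arrangement, and the $i$-th hyperplane occurs exactly over a submanifold $\ol H_i$ of the base.
Its Heaviside function can therefore be multiplied by any class supported on $\ol H_i$.
This defines all the generators at once, and it turns identities among Heaviside functions into relations in cohomology.
The five lemma then carries the monomial basis of the functions on a fibre to a decomposition of the cohomology of the total space, which shows that there are no further relations.
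From topology we use only the basic properties of singular cohomology and the Thom isomorphism; no theorem on arrangements is assumed.

Several ingredients come from earlier work.
The idea of deriving the circuit relations from those of Varchenko and Gel'fand is that of \cite{BPP}.
Real half-hyperplanes represent the Orlik--Solomon generators in \cite{BZ92}, and semi-algebraic cycles give a basis in \cite{IY12}.
The monomial basis of Lemma \ref{lem:VG} goes back to \cite{VG87} (see also \cite{DB23}); we include its proof.
Rewriting generators in terms of no-broken-circuit ones is standard, and appears for disconnected intersections in \cite{CDD20,BR26}.
What we add is the use of the projection to $\ol G^{\,r}$, which replaces the coverings, the case distinctions and the appeal to \cite{LTY21}.

Section \ref{sec:def} fixes the notation.
In Section \ref{sec:classes} we construct the generators and compute with them, and in Section \ref{sec:basis} we obtain the additive decomposition.
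The presentation is stated and proved in Section \ref{sec:main}.
Section \ref{sec:compare} checks that our generators are those of \cite{BPP}.
It also explains two points in which the statement given there needs to be made precise: the group $G=\RR$ must be excluded, and one sign must be computed in a set of nullity one and not in its circuit.

\section{Definitions and notations}\label{sec:def}

Let $G=\RR^b\times(S^1)^a$ with $b\geq1$, written additively and with its standard orientation.
We put $d=a+b-1$ and assume $d\geq1$.
Cohomology always has integer coefficients.

Fix a lattice $\Lambda$ of rank $r$ and let $T=\Hom(\Lambda,G)\simeq G^r$, so that each $\chi\in\Lambda$ is a homomorphism $T\to G$.
An \emph{abelian arrangement} is a list of subsets $H_i=\chi_i^{-1}(g_i)$, indexed by $E=\{1,\dots,n\}$, where $\chi_i\in\Lambda\setminus\{0\}$ and $g_i\in G$.
We do not need the $\chi_i$ to be primitive.
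The \emph{complement} is
\[M=T\setminus\bigcup_{i\in E}H_i.\]

For $A\subseteq E$, let $H_A=\bigcap_{i\in A}H_i$, let $\Lambda_A$ be the subgroup generated by the $\chi_i$ with $i\in A$, and let $m(A)$ be the order of the torsion subgroup of $\Lambda/\Lambda_A$.
The set $A$ is \emph{central} if $H_A\neq\emptyset$, \emph{independent} if $\rk\Lambda_A=|A|$, and of \emph{nullity one} if $\rk\Lambda_A=|A|-1$.
Products indexed by a subset of $E$ are taken in increasing order.
For disjoint $A$ and $B$, we write $\ell(A,B)$ for the number of pairs $(i,j)\in A\times B$ with $i>j$.
Let $\psi\in H^a(G)$ be the pullback of the orientation class of $(S^1)^a$, and put $\psi_B=\prod_{i\in B}\chi_i^*\psi\in H^*(T)$.

We denote by $\PP$ the set of pairs $(W,A)$ in which $A$ is independent and $W$ is a connected component of $H_A$.
For independent $A$, the homomorphism $(\chi_i)_{i\in A}\colon T\to G^A$ is surjective.
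Thus $H_A$ is a coset of $\Hom(\Lambda/\Lambda_A,G)$ and has $m(A)^a$ components.
Each component $W$ is a coset of $\Hom((\Lambda/\Lambda_A)/\mathrm{torsion},G)$, which is a direct factor of $T$.
Consequently $H^*(W)$ is free, the restriction $H^*(T)\to H^*(W)$ is onto, and every character in $\Lambda_A\otimes\QQ$ is constant on $W$.

A set $X$ of nullity one carries a relation $\sum_{i\in X}n_i\chi_i=0$, unique up to a scalar.
Its support is the \emph{circuit} $C=C^+\sqcup C^-$, divided according to the sign of $n_i$.
For $i\in C$, the characters indexed by $X\setminus i$ form an ordered basis of $\Lambda_X\otimes\QQ$, and we let $c_i$ be the sign of this basis.
By Cramer's rule we can orient $\Lambda_X\otimes\QQ$ so that
\begin{equation}\label{eq:signs}
c_i=\pm(-1)^{|X_{<i}|}\quad\text{for } i\in C^\pm,
\end{equation}
where $X_{<i}=\{j\in X\mid j<i\}$.
If $Y$ is a component of $H_X$ and $i\in C$, then $(Y,X\setminus i)\in\PP$, because $\chi_i$ is constant on the components of $H_{X\setminus i}$.

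\medskip
Splitting off the first coordinate gives $G=\RR\times\ol G$, with $\ol G=\RR^{b-1}\times(S^1)^a$ oriented and of dimension $d$.
Accordingly
\[T=V\times\ol T,\qquad V=\Hom(\Lambda,\RR),\qquad \ol T=\Hom(\Lambda,\ol G).\]
The map $\chi_i-g_i$ is the product of a non-constant affine function $h_i\colon V\to\RR$ and a map $\ol\chi_i-\ol g_i\colon\ol T\to\ol G$.
Calling $\ol H_i$ the zero set of the latter, we have
\[H_i=\{h_i=0\}\times\ol H_i.\]
Put $\ol H_A=\bigcap_{i\in A}\ol H_i$.
For independent $A$, each component $W$ of $H_A$ is the product of an affine subspace of $V$ with a component $\ol W$ of $\ol H_A$, and all components of $\ol H_A$ arise in this way.
We identify $H^*(\ol T)=H^*(T)$ and $H^*(\ol W)=H^*(W)$.

\medskip
For a locally closed subset $Z$ of a manifold $N$, the \emph{cohomology with support in $Z$} is $H^*_Z(N)=H^*(U,U\setminus Z)$, where $U$ is an open set containing $Z$ as a closed subset.
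By excision the choice of $U$ does not matter.
These groups have pullbacks and cup products $H^*_Z\otimes H^*_{Z'}\to H^*_{Z\cap Z'}$, and they have the following standard properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:les} If $F$ is closed in $Z$, the triple $(U,U\setminus F,U\setminus Z)$ gives an exact sequence
\[\cdots\to H^k_F(N)\to H^k_Z(N)\to H^k_{Z\setminus F}(N)\to H^{k+1}_F(N)\to\cdots.\]
We say that the first map \emph{enlarges the support}.
\item\label{S:parts} If $Z$ is a finite disjoint union of relatively closed pieces $Z_j$, then $H^*_Z(N)=\bigoplus_jH^*_{Z_j}(N)$.
So each class is the sum of its \emph{parts} on the $Z_j$.
\item\label{S:act} A locally constant integer function on a neighbourhood of $Z$ acts on $H^*_Z(N)$ by cup product.
The action commutes with the maps in \ref{S:les}.
\item\label{S:thom} A closed co-oriented submanifold $Z$ of codimension $k$ has a Thom class in $H^k_Z(N)$.
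Multiplication by it is an isomorphism $H^*(Z)\to H^{*+k}_Z(N)$.
Thom classes pull back to Thom classes under submersions \cite[\S\S10--11]{MS74}.
\end{enumerate}

\section{Heaviside functions and Thom classes}\label{sec:classes}

Let $p\colon M\to\ol T$ be the projection.
The \emph{Heaviside function} $\theta_i$ is equal to $1$ where $h_i>0$ and to $0$ where $h_i<0$, and we put $\theta_A=\prod_{i\in A}\theta_i$.
Since $M$ avoids $H_i$, the function $h_i$ has no zero on $p^{-1}(\ol H_i)$.
Hence \emph{$\theta_i$ is defined and locally constant on a neighbourhood of $p^{-1}(\ol H_i)$}.

Let $Z\subseteq\ol H_A$ be closed, let $\alpha\in H^*_Z(\ol T)$, and let $f$ be an integer polynomial in the $\theta_i$ with $i\in A$.
By \ref{S:act} we can form $f\cdot p^*\alpha\in H^*_{p^{-1}(Z)}(M)$, and we denote its image in $H^*(M)$ by $[f,\alpha]$.
This class is bilinear in $f$ and $\alpha$, and it does not change if the support of $\alpha$ is enlarged inside $\ol H_A$.
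Moreover
\begin{equation}\label{eq:bracket}
[f,\alpha]\,[f',\alpha']=[ff',\alpha\alpha'],\qquad [1,z]=z|_M\quad\text{for }z\in H^*(T).
\end{equation}

Let $\tau\in H^d_{\{0\}}(\ol G)$ be the Thom class of the origin, and set
\[\tau_i=(\ol\chi_i-\ol g_i)^*\tau,\qquad \tau_A=\prod_{i\in A}\tau_i\in H^{d|A|}_{\ol H_A}(\ol T).\]
If $A$ is independent, then $\tau_A$ is the Thom class of $\ol H_A$, co-oriented by the submersion $(\ol\chi_i)_{i\in A}\colon\ol T\to\ol G^A$.

\begin{definition}\label{def:omega}
For $(W,A)\in\PP$, let $\tau_{W,A}$ be the part of $\tau_A$ on $\ol W$, and put
\[\omega_{W,A}=[\theta_A,\tau_{W,A}]\in H^{d|A|}(M).\]
\end{definition}

In geometric terms, $\omega_{W,A}$ is dual to the closed submanifold of $M$ consisting of the points that lie over $\ol W$ and have $h_i>0$ for all $i\in A$.
For $z\in H^*(T)$, equation \eqref{eq:bracket} gives
\begin{equation}\label{eq:module}
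\omega_{W,A}\,z=[\theta_A,\tau_{W,A}\,z].
\end{equation}
By \ref{S:thom}, this class depends only on $z|_W$.

\begin{lemma}\label{lem:product}
Let $(W,A),(W',A')\in\PP$.
If $A$ and $A'$ are disjoint and their union is independent, then
\begin{equation}\label{eq:product}
\omega_{W,A}\,\omega_{W',A'}=(-1)^{d\ell(A,A')}\sum_{L\in\pi_0(W\cap W')}\omega_{L,A\sqcup A'}.
\end{equation}
In all other cases $\omega_{W,A}\,\omega_{W',A'}=0$.
\end{lemma}

\begin{proof}
The product is $[\theta_A\theta_{A'},\tau_{W,A}\tau_{W',A'}]$, and $\tau_{W,A}\tau_{W',A'}$ is the part of $\tau_A\tau_{A'}$ on $\ol W\cap\ol{W'}$.
In the first case $\tau_A\tau_{A'}=(-1)^{d\ell(A,A')}\tau_{A\sqcup A'}$, which gives \eqref{eq:product}.

In the other cases the rank $s$ of $\Lambda_{A\cup A'}$ is less than $|A|+|A'|$.
The maps $\ol\chi_i$ with $i\in A\cup A'$ factor through $\Hom(\Lambda_{A\cup A'},\ol G)\simeq\ol G^{\,s}$, where the equations $\ol\chi_i=\ol g_i$ have at most one common solution.
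So $\tau_A\tau_{A'}$ is pulled back from a class on $\ol G^{\,s}$ supported on at most one point.
Its degree $d(|A|+|A'|)$ exceeds $\dim\ol G^{\,s}=ds$, so it vanishes.
\end{proof}

Next we evaluate the brackets in which some Heaviside factors are missing.
This is where the multiplicities appear.

\begin{lemma}\label{lem:divide}
Let $(Y,A\sqcup B)\in\PP$, let $W$ be the component of $H_A$ containing $Y$, and put $\nu=m(A\sqcup B)^a/m(A)^a$.
\begin{itemize}
\item If $b=1$, there is $z\in H^*(T)$ with $\nu z|_W=\psi_B|_W$, and for any such $z$
\[[\theta_A,\tau_{Y,A\sqcup B}]=(-1)^{d\ell(A,B)}\omega_{W,A}\,z.\]
\item If $b>1$ and $B\neq\emptyset$, then $[\theta_A,\tau_{Y,A\sqcup B}]=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\varepsilon=(-1)^{d\ell(A,B)}$ and enlarge the support of $\tau_{Y,A\sqcup B}$ to $\ol W$.
By \ref{S:thom} and the surjectivity of $H^*(T)\to H^*(W)$, there is $z\in H^*(T)$ with $\tau_{Y,A\sqcup B}=\varepsilon\,\tau_{W,A}z$ in $H^*_{\ol W}(\ol T)$.
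Then $[\theta_A,\tau_{Y,A\sqcup B}]=\varepsilon\,\omega_{W,A}z$ by \eqref{eq:module}, and it remains to find $z|_W$.

Every component of $H_A$ meets $H_B$, because the $\chi_i$ with $i\in B$ stay independent modulo $\Lambda_A$.
The translations preserving $H_{A\sqcup B}$ also preserve $H_A$, and they permute the components of $H_{A\sqcup B}$ transitively.
Hence the $m(A\sqcup B)^a$ components of $H_{A\sqcup B}$ are shared equally among the $m(A)^a$ components of $H_A$, and $W\cap H_B$ has $\nu$ components.

Let $L$ be one of them, and let $u$ be the difference between a point of $\ol Y$ and a point of $\ol L$.
Translation by $u$ fixes $\tau_{A\sqcup B}$, so it pulls $\tau_{Y,A\sqcup B}$ back to $\tau_{L,A\sqcup B}$.
It acts trivially on $H^*_{\ol W}(\ol T)$, because $u$ lies in the connected subgroup of which $\ol W$ is a coset.
Therefore, in $H^*_{\ol W}(\ol T)$,
\[\tau_{W,A}\,\tau_B=\varepsilon\sum_{L\in\pi_0(W\cap H_B)}\tau_{L,A\sqcup B}=\varepsilon\nu\,\tau_{Y,A\sqcup B}=\nu\,\tau_{W,A}\,z.\]
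By \ref{S:thom}, $\nu z$ has the same restriction to $W$ as the image of $\tau_B$ in $H^*(T)$.
The image of $\tau$ in $H^d(\ol G)$ is $\psi$ if $b=1$, and it is zero if $b>1$, since then $H^d(\ol G)=0$.
Both claims follow because $H^*(W)$ is torsion free.
\end{proof}

\begin{lemma}\label{lem:circuit}
Let $X$ be a central set of nullity one with circuit $C=C^+\sqcup C^-$, and let $Y$ be a component of $H_X$.
For any choice of elements $i_K\in K$,
\[
\sum_{\emptyset\neq K\subseteq C^-}(-1)^{|K|}c_{i_K}^d[\theta_{X\setminus K},\tau_{Y,X\setminus i_K}]
=\sum_{\emptyset\neq K\subseteq C^+}(-1)^{|K|}c_{i_K}^d[\theta_{X\setminus K},\tau_{Y,X\setminus i_K}].
\]
\end{lemma}

\begin{proof}
The function $\sum_{i\in C}n_ih_i$ is constant, and it is zero because $X$ is central.
So the $h_i$ cannot be positive on one of the sets $C^+$, $C^-$ and negative on the other.
For both signs, this says that
\[0=\theta_{X\setminus C^\pm}\prod_{i\in C^\pm}(\theta_i-1)=\theta_X+\sum_{\emptyset\neq K\subseteq C^\pm}(-1)^{|K|}\theta_{X\setminus K}.\]
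Hence
\begin{equation}\label{eq:VG}
\sum_{\emptyset\neq K\subseteq C^-}(-1)^{|K|}\theta_{X\setminus K}=\sum_{\emptyset\neq K\subseteq C^+}(-1)^{|K|}\theta_{X\setminus K}.
\end{equation}
The classes $\tau_{Y,X\setminus i}$, for $i\in C$, are all Thom classes of $\ol Y$.
The normal space of $\ol Y$ is $\Hom(\Lambda_X,\RR^d)$, and a change of basis $Q$ of $\Lambda_X\otimes\QQ$ changes its coordinates by a matrix of determinant $(\det Q)^d$.
So $\tau_Y=c_i^d\,\tau_{Y,X\setminus i}$ does not depend on $i\in C$.
Now apply $[\,\cdot\,,\tau_Y]$ to \eqref{eq:VG}.
\end{proof}

\begin{example}
Let $b=1$ and take $\chi_1=(1,0)$, $\chi_2=(0,1)$, $\chi_3=(2,1)$, with all $g_i=0$.
The three subvarieties meet in the origin $Y$, and \eqref{eq:VG} reads
\[\theta_1\theta_2-\theta_1\theta_3-\theta_2\theta_3+\theta_3=0.\]
We have $\tau_{Y,12}=\tau_{Y,13}=(-1)^d\tau_{Y,23}$ and $m(\{2,3\})=2$.
Taking the bracket with $\tau_{Y,12}$ and using Lemma \ref{lem:divide} for the last term, we get
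\[\omega_{Y,12}-\omega_{Y,13}-(-1)^d\omega_{Y,23}+\omega_{H_3,3}\,z=0,\]
where $2^az$ and $\psi_2$ agree on $H_3$.
One can take $z=(-1)^a\psi_1$.
\end{example}

\section{From the fibres to the complement}\label{sec:basis}

We begin with a single fibre.
Let $(h_i)_{i\in S}$ be a finite ordered list of non-constant affine functions on a real affine space, and let $D_S$ be the complement of their zero sets.
A subset $A\subseteq S$ is \emph{nbc} (no broken circuit) if the $h_i$ with $i\in A$ have independent linear parts, and no $h_j$ with $j\in S$ is a linear combination of the $h_i$ with $i\in A$ and $i>j$.

\begin{lemma}[Varchenko--Gel'fand]\label{lem:VG}
The monomials $\theta_A$, with $A\subseteq S$ nbc, form a basis of $H^0(D_S)$.
\end{lemma}

\begin{proof}
We use induction on $|S|$, the empty list being clear.
Let $k=\max S$ and $S'=S\setminus k$.
The nbc sets that avoid $k$ are the nbc sets of $S'$.
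If $h_k$ is proportional to an earlier function, there are no others and $D_S=D_{S'}$, so we are done.

Otherwise no $h_i$ with $i\in S'$ vanishes identically on $H=\{h_k=0\}$.
Let $S''$ be the list of those restrictions $h_i|_H$ that are not constant.
Since restricting to $H$ means reducing modulo $h_k$, the nbc sets containing $k$ are the sets $A\cup k$ with $A$ nbc for $S''$.
For $f\in H^0(D_S)$, let $\partial f\in H^0(D_{S''})$ be the jump of $f$ across $H$, that is, its value on the positive side minus its value on the negative side.
The kernel of $\partial$ is $H^0(D_{S'})$, and $\partial(\theta_{A\cup k})=\theta_A|_H$.
By induction, the nbc monomials that avoid $k$ are a basis of the kernel of $\partial$, and the remaining ones are sent bijectively to a basis of its target.
\end{proof}

\begin{definition}
A pair $(W,A)\in\PP$ is \emph{nbc} if there is no $j\in E$ such that $W\subseteq H_j$ and $\chi_j$ is a rational combination of the $\chi_i$ with $i\in A$ and $i>j$.
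We denote the set of nbc pairs by $\NN$.
\end{definition}

\begin{theorem}\label{thm:basis}
The maps $z|_W\mapsto\omega_{W,A}\,z$ give an isomorphism of abelian groups
\[\bigoplus_{(W,A)\in\NN}H^{*-d|A|}(W)\longrightarrow H^*(M).\]
In particular, $H^*(M)$ is free.
\end{theorem}

\begin{proof}
For each locally closed $Z\subseteq\ol T$, define
\[\Phi_Z\colon\bigoplus_{(W,A)\in\NN}H^*_{Z\cap\ol W}(\ol T)\longrightarrow H^*_{p^{-1}(Z)}(M)\]
by sending a class $\alpha$ in the summand $(W,A)$ to $\theta_A\cdot p^*\alpha$, with its support enlarged to $p^{-1}(Z)$.
By \ref{S:thom} and \eqref{eq:module}, the map in the statement is identified with $\Phi_{\ol T}$.
We prove that every $\Phi_Z$ is bijective.
Say that a set \emph{cuts} $Z$ if it meets $Z$ without containing it.
We use induction on the number of sets $\ol W$, with $(W,A)\in\PP$, that cut $Z$.

Suppose that one of these sets, say $F$, cuts $Z$.
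Then fewer of them cut $Z\cap F$, and fewer cut $Z\setminus F$.
Pullback, multiplication by $\theta_A$ and enlargement of supports all commute with the sequences \ref{S:les}.
So $\Phi_{Z\cap F}$, $\Phi_Z$ and $\Phi_{Z\setminus F}$ form a morphism of long exact sequences, and the five lemma shows that $\Phi_Z$ is bijective.

Suppose now that no $\ol W$ cuts $Z$; we may assume $Z\neq\emptyset$.
Each $\ol H_i$ then contains $Z$ or misses it.
Let $S=\{i\in E\mid Z\subseteq\ol H_i\}$, and consider the list $(h_i)_{i\in S}$ on $V$.
Choose an open set $U$ that contains $Z$ as a closed subset and misses $\ol H_j$ for all $j\notin S$.
Then $p^{-1}(Z)=D_S\times Z$ is a closed subset of the open set $D_S\times U\subseteq M$.
Since $D_S$ has finitely many components, all convex,
\[H^*_{p^{-1}(Z)}(M)=H^*\bigl(D_S\times U,\,D_S\times(U\setminus Z)\bigr)=H^0(D_S)\otimes H^*_Z(\ol T).\]

In the source of $\Phi_Z$, only the pairs with $Z\subseteq\ol W$ contribute.
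There is exactly one such pair in $\PP$ for each independent $A\subseteq S$, and we check that it is nbc if and only if $A$ is nbc for $S$.
Choose $(v,t)\in W$ with $t\in Z$, and let $\chi_j$ be a combination of the $\chi_i$ with $i\in A$ and $i>j$.
Since $\chi_j$ is constant on $W$, we have $W\subseteq H_j$ exactly when $j\in S$ and $h_j(v)=0$.
Also, $h_j$ differs from the corresponding combination of the $h_i$ by the constant $h_j(v)$.
So the two nbc conditions agree, and $\Phi_Z$ is the map
\[\bigoplus_{A\subseteq S\text{ nbc}}H^*_Z(\ol T)\longrightarrow H^0(D_S)\otimes H^*_Z(\ol T),\qquad(\alpha_A)\longmapsto\sum_A\theta_A\otimes\alpha_A.\]
It is bijective by Lemma \ref{lem:VG}.
\end{proof}

\section{The presentation}\label{sec:main}

\begin{definition}
Let $R$ be the free $H^*(T)$-module with a generator $\omega_{W,A}$ of degree $d|A|$ for each $(W,A)\in\PP$.
We make $R$ a graded-commutative $H^*(T)$-algebra by the rules of Lemma \ref{lem:product}: a product of two generators is given by \eqref{eq:product} if $A$ and $A'$ are disjoint with independent union, and it is zero otherwise.
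\end{definition}

For $(W,A)\in\PP$ and $A\sqcup B$ independent, put $\eta_{W,A,B}=(-1)^{d\ell(A,B)}\omega_{W,A}\psi_B$.
When $b=1$, the expression
\[\frac{m(A)^a}{m(A\sqcup B)^a}\,\eta_{W,A,B}\]
stands for $(-1)^{d\ell(A,B)}\omega_{W,A}\,z$, where $z\in H^*(T)$ restricts on $W$ to $\frac{m(A)^a}{m(A\sqcup B)^a}\psi_B|_W$.
Such an integral class $z$ exists by Lemma \ref{lem:divide}, and its choice is irrelevant modulo \eqref{eq:R0} below.

\begin{theorem}[{\cite[Theorem 5.9]{BPP}}]\label{thm:main}
Let $G=\RR^b\times(S^1)^a$ with $b\geq1$ and $d=a+b-1\geq1$, and let $M$ be the complement of an abelian arrangement in $T\simeq G^r$.
Then $H^*(M;\ZZ)$ is isomorphic to $R/I$ as a graded $H^*(T)$-algebra, where the ideal $I$ is generated by the following relations.
\begin{itemize}
\item For $(W,A)\in\PP$ and $z\in\ker\bigl(H^*(T)\to H^*(W)\bigr)$,
\begin{equation}\label{eq:R0}
\omega_{W,A}\,z=0.
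\end{equation}
\item One relation for each central set $X$ of nullity one, with circuit $C=C^+\sqcup C^-$, and each component $Y$ of $H_X$.
\begin{itemize}
\item If $b=1$, it is
\begin{equation}\label{eq:R1}
\begin{split}
&\sum_{\emptyset\neq K\subseteq C^-}(-1)^{|K|}c_{i_K}^d\frac{m(X\setminus K)^a}{m(X\setminus i_K)^a}\,\eta_{W_K,X\setminus K,K\setminus i_K}\\
&\quad-\sum_{\emptyset\neq K\subseteq C^+}(-1)^{|K|}c_{i_K}^d\frac{m(X\setminus K)^a}{m(X\setminus i_K)^a}\,\eta_{W_K,X\setminus K,K\setminus i_K}=0,
\end{split}
\end{equation}
where $i_K\in K$ is chosen arbitrarily and $W_K$ is the component of $H_{X\setminus K}$ containing $Y$.
\item If $b>1$ and $d$ is odd, it is
\begin{equation}\label{eq:R2}
\sum_{i\in C}(-1)^{|X_{<i}|}\omega_{Y,X\setminus i}=0.
\end{equation}
\item If $b>1$ and $d$ is even, it is
\begin{equation}\label{eq:R3}
\sum_{i\in C^-}\omega_{Y,X\setminus i}-\sum_{i\in C^+}\omega_{Y,X\setminus i}=0.
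\end{equation}
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:product}, sending each generator to the class of the same name defines a homomorphism of algebras $R\to H^*(M)$.
Relation \eqref{eq:R0} holds in $H^*(M)$ by \eqref{eq:module}.
For the others, evaluate each term of Lemma \ref{lem:circuit} by Lemma \ref{lem:divide}, with $A=X\setminus K$ and $B=K\setminus i_K$.
If $b=1$, the result is \eqref{eq:R1}.
If $b>1$, only the terms with $|K|=1$ survive, and
\[\sum_{i\in C^-}c_i^d\,\omega_{Y,X\setminus i}=\sum_{i\in C^+}c_i^d\,\omega_{Y,X\setminus i}.\]
By \eqref{eq:signs}, this is \eqref{eq:R2} for odd $d$ and \eqref{eq:R3} for even $d$.
We thus have maps
\[\bigoplus_{(W,A)\in\NN}H^{*-d|A|}(W)\longrightarrow R/I\longrightarrow H^*(M),\]
where the first is $z|_W\mapsto\omega_{W,A}\,z$ and is well defined by \eqref{eq:R0}.
The composition is bijective by Theorem \ref{thm:basis}, so it suffices to show that the first map is onto.

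Its image is an $H^*(T)$-submodule.
We show that it contains every $\omega_{W,A}$ by induction on the sum of the elements of $A$.
This is clear if $(W,A)$ is nbc.
If not, take $j$ with $W\subseteq H_j$ and $\chi_j$ a combination of the $\chi_i$ with $i\in A$ and $i>j$.
Then $X=A\sqcup j$ is central of nullity one, $j$ is the least element of its circuit $C$, and $W$ is a component of $H_X$.
In the relation attached to $X$ and $Y=W$, the term indexed by $j$ is $\pm\omega_{W,A}$.
Every other term is an $H^*(T)$-multiple of some $\omega_{W',X\setminus K}$, where $K\subseteq C$ contains an element larger than $j$.
The elements of $X\setminus K$ have a smaller sum than those of $A$, so these terms lie in the image, and hence so does $\omega_{W,A}$.
\end{proof}

\section{Relation with \texorpdfstring{\protect\cite{BPP}}{[BPP]}}\label{sec:compare}

The generators are defined differently in \cite{BPP}.
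We check that they are the same cohomology classes, so that Theorem \ref{thm:main} gives the same isomorphism.
This comparison was not used above.

The starting point there is the class $\omega\in H^d(G\setminus\{0\})$ that takes the value $1$ on a small sphere around the origin and, if $b=1$, the value $0$ on a torus $\{x\}\times(S^1)^a$ with $x<0$.
For the arrangement $\{0\}\subset G$, the class of Definition \ref{def:omega} is dual to the ray $\RR_{>0}\times\{0\}$.
This ray crosses the sphere once, positively, and misses the torus, so the two classes agree.
By naturality $(\chi_i-g_i)^*\omega=[\theta_i,\tau_i]$.
By \eqref{eq:bracket}, $\omega_{W,A}$ is then the product of these classes over $i\in A$ whenever $H_A$ is connected.

For a general pair $(W,A)$, one chooses a lattice $\Gamma\supseteq\Lambda$ of finite index in which $\chi_i=a_i\hat\chi_i$ for $i\in A$, with $a_i>0$ and the $\hat\chi_i$ spanning a direct summand.
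Let $\pi\colon\Hom(\Gamma,G)\to T$ be the associated covering, and pick a point $q_L$ in each component $L$ of $\pi^{-1}(W)$.
In \cite{BPP} the generator is characterized by the identity
\begin{equation}\label{eq:cover}
\pi^*\omega_{W,A}=\sum_L\prod_{i\in A}\bigl(\hat\chi_i-\hat\chi_i(q_L)\bigr)^*\omega\quad\text{in }H^*(\pi^{-1}(M)).
\end{equation}
Since the $a_i$ are positive, $\pi$ preserves Heaviside functions and co-orientations.
So the pullback of our class is the sum of the classes of Definition \ref{def:omega} attached to the components $L$.
Each $L$ is the whole solution set of the equations $\hat\chi_i=\hat\chi_i(q_L)$, so its class is the product in \eqref{eq:cover}.
Thus our class satisfies \eqref{eq:cover}.
It is the only class that does, because the kernel of $\pi^*$ is torsion by the transfer and $H^*(M)$ is free.

\begin{remark}
In the arXiv version of \cite{BPP}, the signs $c_i$ and the sign in \eqref{eq:R2} are expressed through $C_{<i}$ in place of $X_{<i}$.
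The two agree when $C$ precedes $X\setminus C$ in the order.
For an arbitrary order one needs \eqref{eq:signs}, which is also the formula used in \cite[Section 6]{BPP}.
For example, let $G=\RR^2$, $E=X=\{1,2,3,4\}$ and $C=\{1,3,4\}$.
Then \eqref{eq:R2} reads $\omega_{234}=\omega_{123}-\omega_{124}$, and this class is non-zero by Theorem \ref{thm:basis}.
Counting positions in $C$ would give the opposite sign.
\end{remark}

\begin{remark}
The hypothesis $d\geq1$ is implicit in \cite{BPP} and cannot be dropped.
It excludes only $G=\RR$.
For that group the generator attached to $H_i$ is the non-zero idempotent $\theta_i$, whereas its square in $R$ is zero, and the cohomology ring is the one described in \cite{VG87}.
\end{remark}

\end{document}
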